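# Real-Time Iterations Stabilize Nonlinear Model Predictive Control without Regularity, Contraction or Global Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real-time iteration controls a nonlinear plant by solving one convex subproblem per sampling instant. Existing stability proofs assume that the iterates contract towards a branch of solutions, that this branch is Lipschitz continuous, and that it is stabilizing. We remove all three assumptions for control-affine plants. Given a local control Lyapunov function as terminal cost, we construct a Lyapunov function for the plant coupled with a multiple-shooting iteration that uses a fixed Levenberg–Marquardt term, full steps and no shifting. For fine meshes and fast sampling, it gives exponential and input-to-state stability on a sublevel set of the cost, which may contain local minima, saddle points and bifurcations. The mechanism is conservation of the Hamiltonian, and it also covers general descent solvers. Finally, if the linearization is stabilizable, the iteration can be tuned to stabilize any compact set of states that can be steered to the origin strictly within the state constraints, at nearly optimal cost. This includes obstacle problems for which no continuous state feedback works.

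## 1 Introduction

Nonlinear model predictive control (NMPC) defines a feedback through a nonconvex optimal control problem. On fast plants there is no time to solve this problem, even locally. The real-time iteration (RTI) of Diehl, Bock and Schlöder [6] therefore performs a single step of sequential quadratic programming per sample. The plant state $x$ and the optimizer state $z$ then form one dynamical system, whose stability does not follow from that of exact NMPC.

The established approach to this system is perturbative. Local attractivity was proved in [7, 8], and stability for sufficiently many iterations per sample in [10, 13]. Zanelli, Tran-Dinh and Diehl [22] constructed a Lyapunov function for one iteration per sample and fast sampling. They assume a Lipschitz solution map $\bar z(x)$, Q-linear contraction towards it, and a Lyapunov decrease under the ideal feedback. They ask how the first two hypotheses can be relaxed, and they point out that the usual justification of the third requires $\bar z(x)$ to be a global minimizer. The more recent results in [3, 5] keep this structure. For hybrid systems, [16] bounds the tracking error across jumps of the solution.

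A second line of work obtains stability by shifting a feasible plan in time and improving on it [1, 4, 19]. That argument does not apply to an iteration that neither shifts nor keeps its iterates feasible. Na [15] proves that the optimality residuals of an RTI with line search tend to zero. Westenbroek et al. [21] prove stability with approximate stationary points under convexity and matching conditions, and show that stationary points can fail without them. Computational certificates for individual inexact controllers are studied in [18].

The hypotheses of the perturbative approach exclude many problems to which the RTI is applied. Near an obstacle, the optimal plan jumps from one side to the other, and the contraction rate degenerates wherever solution branches merge. We therefore do not compare the iterate with any solution.

The idea is easiest to see in continuous time. At a stationary point, the gradient of the cost with respect to $x$ is the initial costate $\lambda(0)$. As the plant moves, the cost changes at the rate
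$$\lambda(0)\cdot\phi(x,u(0))=\mathcal H(0)-\ell(x,u(0)),$$
where $\phi$ is the vector field, $\ell$ the stage cost and $\mathcal H$ the Hamiltonian. The Hamiltonian is constant along every extremal [17], and the terminal cost makes it nonpositive at the end of the horizon. So the cost decreases at every stationary point, optimal or not. Away from stationary points, the optimizer decreases it. We show that these two effects add up for a discrete, infeasible and possibly nonsmooth iteration.

### 1.1 Contribution and Outline

Section 2 defines the scheme and shows that every stationary point in a sublevel set gives a Lyapunov decrease (Corollary 12). Section 3 contains three results.

- Theorem 14 gives a Lyapunov function for the system-optimizer dynamics from assumptions on the problem data alone. It uses no solution map, convergence rate, second-order condition or constraint qualification. The decay rate and disturbance gain are independent of the mesh and the sampling time.
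- Theorem 16 treats arbitrary descent solvers, including arbitrarily slow ones.
- Theorem 17 shows that, with a stabilizable linearization, the RTI can stabilize every compact subset of the null-controllable set, within the state constraints and at nearly optimal cost.

For control-affine plants this answers both questions of [22] and removes the need for global optimality. To our knowledge, these are the first stability results for the RTI without shifting that assume no regularity of the solutions. They do not contain the theorem of [22], which allows abstract plants and optimizers. Section 4 shows that neither affinity in the input nor damping can be dropped from our theorem.

We borrow exact penalty merit functions from [11], convex models with quadratic error from [9], and the design of terminal costs from [2, 12, 14].

### 1.2 Notation

We write $|\cdot|$ for Euclidean and operator norms, and $\Pi$ for the projection onto the input set $U$. The horizon $T_f$ is fixed and divided into $N\ge2$ intervals of length $h=T_f/N\le1$. For sequences, $\|a\|_\infty=\max_i|a_i|$ and $\|a\|^2=h\sum_i|a_i|^2$. Sums without limits run over $0\le i<N$.

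The positive constants $c$ and $C$ may change from line to line. They depend on the problem data, but never on $h$, the sampling time $T$, the damping $\rho$ or the iterate. "For small $h$" means below a threshold of the same kind.

## 2 System and Optimizer Dynamics

### 2.1 Plant and real-time iteration

#### 2.1.1 System dynamics

**Definition 1 (System dynamics).** On a sampling interval of length $T\le1$, the plant obeys
$$\dot x(t)=\phi(x(t),u_0)+w(t),\qquad \phi(x,u)=f(x)+G(x)u,\tag{1}$$
with constant input $u_0\in U$ and a measurable disturbance $|w(t)|\le\bar w$. We write $x=x(0)$ and $x_+=x(T)$.

Predictions use an integrator $s\mapsto s+h\phi_h(s,u)$, and we set $\phi_0=\phi$.

**Assumption 2 (Plant and integrator).** The set $U$ is compact and convex and contains $0$. The maps $f,G,\phi_h$ are $C^2$, and $\phi_h(0,0)=0$. Uniformly for small $h\ge0$, the derivative $\partial_x\phi_h$ is bounded on $\mathbb R^n\times U$. On bounded sets, the Jacobian $\phi_h'$ is Lipschitz uniformly in $h$, and $\phi_h'-\phi'=O(h)$.

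Thus $|\phi_h(s,u)|\le C(|s|+|u|)$, and $|\phi_h-\phi|\le Ch(|s|+|u|)$ on bounded sets. For $t\le T$, Grönwall's lemma gives
$$\begin{aligned}|x(t)-x|&\le CT(|x|+|u_0|+\bar w),\\ |x_+-x-T\phi(x,u_0)|&\le CT^2(|x|+|u_0|)+CT\bar w.\end{aligned}\tag{2}$$

#### 2.1.2 Optimizer dynamics

The optimizer state is $z=(s,u)$, with nodes $s_0,\dots,s_N$ and inputs $u\in U^N$. Let $\ell(x,u)=q(x)+\frac12|u|^2$ and fix $\nu\ge0$. The discretized optimal control problem is
$$\begin{aligned}\min_z\quad&J(z)=h\sum_i\ell(s_i,u_i)+m(s_N)+\nu\max_{0<i<N}p(s_i)\\ \text{s.t.}\quad&s_0=x,\qquad s_{i+1}=s_i+h\phi_h(s_i,u_i),\qquad u_i\in U.\end{aligned}\tag{3}$$
The function $p$ measures the violation of state constraints.

**Assumption 3 (Costs and models).** The functions $q,p,m$ are nonnegative, $q(x)\ge a|x|^2$ for some $a>0$, and $m$ has a locally Lipschitz gradient. Each $F\in\{q,p,m\}$ has convex models $\hat F(s;\cdot):\mathbb R^n\to\mathbb R$. On each bounded set there is an $L$ with
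$$F(s)\le L|s|^2,\qquad|\hat F(s;y)-F(y)|\le L|y-s|^2.\tag{4}$$

**Assumption 4 (Terminal cost).** There is $\bar V>0$ such that $p$ vanishes on a neighborhood of $X_f=\{m\le\bar V\}$ and
$$\min_{v\in U}\{\ell(x,v)+\nabla m(x)\cdot\phi(x,v)\}\le-a|x|^2\qquad\text{for }x\in X_f.\tag{5}$$

**Definition 5 (Optimizer dynamics).** Fix $\rho\ge1$. Given $z$ and $x_+$, let $(A_i,B_i)=\phi_h'(s_i,u_i)$. The next iterate $z_+=(y,u^+)$, with $\Delta s=y-s$ and $\Delta u=u^+-u$, solves
$$\begin{aligned}\min\quad&h\sum_i\Big[\hat q(s_i;y_i)+\tfrac12|u_i^+|^2+\tfrac\rho2|\Delta u_i|^2\Big]+\hat m(s_N;y_N)+\nu\max_{0<i<N}\hat p(s_i;y_i)\\ \text{s.t.}\quad&y_0=x_+,\qquad u_i^+\in U,\\ &y_{i+1}=y_i+h\big(\phi_h(s_i,u_i)+A_i\Delta s_i+B_i\Delta u_i\big).\end{aligned}\tag{6}$$

After eliminating $y$, this is a strongly convex problem on $U^N$, so it always has a unique solution. The sum, chain and maximum rules for subgradients provide:

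- subgradients $g_i$ of $\hat q(s_i;\cdot)$ and $\tilde g_i$ of $\hat p(s_i;\cdot)$ at $y_i$;
- a subgradient $\lambda_N$ of $\hat m(s_N;\cdot)$ at $y_N$;
- weights $\mu_i\ge0$ with sum $\nu$, supported on the indices attaining the maximum in (6).

With $\gamma_i=hg_i+\mu_i\tilde g_i$ and $b_i=B_i^\top\lambda_{i+1}$, they satisfy
$$\lambda_i=\lambda_{i+1}+hA_i^\top\lambda_{i+1}+\gamma_i,\tag{7a}$$
$$u_i^+=\Pi(-b_i-\rho\Delta u_i)=\Pi\Big(\frac{\rho u_i-b_i}{1+\rho}\Big).\tag{7b}$$

We call $z$ *stationary* for $x$ if $x_+=x$ gives $z_+=z$. This property does not depend on $\rho$. For smooth costs and $\nu=0$, it is the Karush–Kuhn–Tucker condition of (3).

### 2.2 Discussion of the assumptions

Assumption 2 holds for the exact flow and for explicit Runge–Kutta methods when $f'$ and $G'$ are bounded. Theorem 17 removes this growth condition. A linear change of input reduces any positive definite input weight to the identity. A plant that is not affine in its input becomes so when the input rate is used as the control.

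Assumption 3 covers generalized Gauss–Newton models, in which a smooth map is linearized inside a convex function. It also covers the linearization of a smooth cost plus any bounded positive semidefinite quadratic term. Apart from our restriction of the damping to the inputs, (6) is the kind of iteration used in the numerical example of [22].

State constraints $\pi_j\le0$ can enter in two ways. One can put $\ell_1$ or $\ell_2$ penalties into $q$ and take $\nu=0$. Alternatively, one can take $p=\max(0,\pi_1,\pi_2,\dots)$, linearize each $\pi_j$, and take $\nu>0$. This penalty is exact: if the subproblem with hard linearized constraints has a solution whose constraint multipliers sum to at most $\nu$, then (6) returns that solution.

Assumption 4 is the usual local control Lyapunov condition, with a strict margin. For a stabilizable linearization it is met by a scaled quadratic function, as in the proof of Theorem 17.

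### 2.3 Combined system-optimizer dynamics

**Definition 6 (System-optimizer dynamics).** The state $\xi=(x,z)$ is mapped to $\xi_+=(x_+,z_+)$ by (1), with the first input $u_0$ of $z$, followed by (6).

The iterates need not be feasible. Their defects are
$$d_0=x-s_0,\qquad d_{i+1}=s_i+h\phi_h(s_i,u_i)-s_{i+1},\qquad D(\xi)=\sum_{i=0}^N|d_i|.\tag{8}$$
In these terms, the equality constraints of (6) read
$$\Delta s_0=x_+-x+d_0,\qquad\Delta s_{i+1}=\Delta s_i+h(A_i\Delta s_i+B_i\Delta u_i)+d_{i+1}.\tag{9}$$
We measure the sizes of the iterates and of the step by
$$S=\|s\|_\infty+\|y\|_\infty,\qquad\Theta=\|\Delta u\|+D(\xi)+|x_+-x|.$$

In the rest of this section, Assumptions 2–4 hold. We consider steps of (6) with $J(z)\le\bar V$, $D(\xi)\le1$ and any $x_+$ such that $|x_+-x|\le1$. Two elementary lemmas are needed first.

**Lemma 7.** Let $F\in\{q,p,m\}$, let $s,y,y'$ lie in a fixed bounded set, and let $g$ be a subgradient of $\hat F(s;\cdot)$ at $y$. Then
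$$|g|\le C(|s|+|y|),\qquad|F(y)-F(s)|\le C(|s|+|y|)\,|y-s|,\tag{10a}$$
$$F(y)-F(s)\le g\cdot(y-s)+C|y-s|^2,\tag{10b}$$
$$g\cdot(y'-y)\le F(y')-F(y)+C(|y'-y|^2+|y-s|^2),\tag{10c}$$
$$|g-\nabla m(s)|\le C|y-s|\quad\text{if }F=m.\tag{10d}$$

*Proof.* See Appendix A. ∎

**Lemma 8.** For small $h$,
$$|x|^2+\|s\|_\infty^2+\|u\|^2\le C(J(z)+D(\xi)^2),\tag{11a}$$
$$\|\Delta s\|_\infty\le C\Theta,\qquad S\le C,\qquad\|\lambda\|_\infty+\|b\|_\infty\le CS,\tag{11b}$$
$$\rho|\Delta u_i|\le|u_i|+CS,\qquad|u_i|\le2\rho|\Delta u_i|+CS,\tag{11c}$$
$$D(\xi_+)\le C(\|\Delta s\|_\infty^2+\|\Delta u\|^2).\tag{11d}$$

*Proof.* See Appendix B. ∎

#### 2.3.1 Decrease due to the optimizer

**Proposition 9.** For small $h$,
$$J(z_+)-J(z)\le\lambda_0\cdot(x_+-x)+CD(\xi)-\rho\|\Delta u\|^2+C\Theta^2.\tag{12}$$

*Proof.* By (4), the support of $\mu$ and convexity of $\hat p$,
$$\nu\max p(y_i)\le\sum_i\mu_i\hat p(s_i;y_i)+C\Theta^2\le\nu\max p(s_i)+\sum_i\mu_i\tilde g_i\cdot\Delta s_i+C\Theta^2.$$
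Together with (10b) for $q$ and $m$, this gives
$$J(z_+)-J(z)\le\sum_i\gamma_i\cdot\Delta s_i+\lambda_N\cdot\Delta s_N+h\sum_iu_i^+\cdot\Delta u_i+C\Theta^2.$$
From (7a) and (9),
$$\lambda_{i+1}\cdot\Delta s_{i+1}-\lambda_i\cdot\Delta s_i=hb_i\cdot\Delta u_i+\lambda_{i+1}\cdot d_{i+1}-\gamma_i\cdot\Delta s_i.$$
Summation yields
$$\sum_i\gamma_i\cdot\Delta s_i+\lambda_N\cdot\Delta s_N=\lambda_0\cdot(x_+-x)+\sum_{i=0}^N\lambda_i\cdot d_i+h\sum_ib_i\cdot\Delta u_i.$$
Testing the projection in (7b) with $u_i\in U$ gives $(u_i^++b_i)\cdot\Delta u_i\le-\rho|\Delta u_i|^2$. Since $\lambda$ is bounded, (12) follows. ∎

#### 2.3.2 Decrease due to the plant

The term $\lambda_0\cdot(x_+-x)$ is controlled by the following discrete form of the conservation law. The weights $\omega_i$ allow the costate to jump, as it may at an active state constraint.

**Lemma 10 (Approximate extremals).** Fix $R>0$. Let $y_0,\dots,y_N$ and $\lambda_0,\dots,\lambda_N$ be any vectors with $Y:=\|y\|_\infty+\|\lambda\|_\infty\le R$. Put
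$$v_i=\Pi(-G(y_i)^\top\lambda_{i+1}),\qquad\delta_i=\frac{y_{i+1}-y_i}h,\qquad\bar A_i=\partial_x\phi(y_i,v_i).$$
Let $\omega_i\ge h$ and $e_i,\varepsilon\ge0$ satisfy $\sum_i\omega_i\le R$ and $\sum_i\omega_ie_i^2\le\varepsilon^2$. Suppose that some vectors $\gamma_i$ and some $\bar s\in X_f$ with $|\bar s|\le R$ satisfy

(a) $|\delta_i-\phi(y_i,v_i)|\le e_i$ and $|\lambda_i-\lambda_{i+1}-h\bar A_i^\top\lambda_{i+1}-\gamma_i|\le he_i$;

(b) $|\gamma_i|\le\omega_i(R|y_i|+\varepsilon)$;

(c) $\sum_i\gamma_i\cdot\delta_i\le q(y_N)-q(y_0)+RhY^2+\varepsilon^2$;

(d) $|y_N-\bar s|+|\lambda_N-\nabla m(\bar s)|\le\varepsilon$.

Then, for small $h$ and with constants depending also on $R$,
$$\ell(y_0,v_0)+\lambda_0\cdot\phi(y_0,v_0)\le-cY^2+C\varepsilon^2.\tag{13}$$

*Proof.* Let $H(y,\lambda)=\min_{v\in U}\{\frac12|v|^2+\lambda\cdot\phi(y,v)\}$. Because $\phi$ is affine in $v$, the minimizer is $v=\Pi(-G(y)^\top\lambda)$, and
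$$\nabla_yH=\partial_x\phi(y,v)^\top\lambda,\qquad\nabla_\lambda H=\phi(y,v).$$
This gradient is locally Lipschitz and vanishes at the origin.

*Conservation.* Put $\phi^i=\phi(y_i,v_i)$ and $H_i=\frac12|v_i|^2+\lambda_i\cdot\phi^i$. Then $H(y_i,\lambda_i)\le H_i$, $|\phi^i|\le CY$ and $|\delta_i|\le CY+e_i$. Taylor's formula in $y$ gives
$$\begin{aligned}H_i&=H(y_i,\lambda_{i+1})+(\lambda_i-\lambda_{i+1})\cdot\phi^i\\&\le H(y_{i+1},\lambda_{i+1})-h\bar A_i^\top\lambda_{i+1}\cdot\delta_i+Ch^2|\delta_i|^2+(\lambda_i-\lambda_{i+1})\cdot\phi^i.\end{aligned}$$
By (a), the last term differs from $(h\bar A_i^\top\lambda_{i+1}+\gamma_i)\cdot\delta_i$ by at most $C(hY+|\gamma_i|)e_i$. The terms with $\bar A_i$ cancel, and (b) gives
$$H_i\le H(y_{i+1},\lambda_{i+1})+\gamma_i\cdot\delta_i+C\omega_i(Y+\varepsilon)e_i+Ch^2(Y^2+e_i^2).$$
We sum over $i$, using (c) and $\sum_i\omega_ie_i\le\sqrt R\,\varepsilon$:
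$$q(y_0)+H_0\le q(y_N)+H(y_N,\lambda_N)+C(Y\varepsilon+\varepsilon^2+hY^2).$$
By (d) and (10a), replacing $(y_N,\lambda_N)$ by $(\bar s,\nabla m(\bar s))$ changes the right side by at most $C(Y+\varepsilon)\varepsilon$. Hence (5) gives
$$q(y_0)+H_0\le-a|\bar s|^2+C(Y\varepsilon+\varepsilon^2+hY^2).\tag{14}$$

*Backward estimate.* For small $h$, (a) and (b) imply
$$\begin{aligned}|y_i|&\le(1+Ch)|y_{i+1}|+Ch(|\lambda_{i+1}|+e_i),\\|\lambda_i|&\le(1+Ch)|\lambda_{i+1}|+\omega_i(R|y_i|+\varepsilon)+he_i.\end{aligned}$$
So $Y_i=|y_i|+|\lambda_i|$ satisfies $Y_i\le(1+C\omega_i)Y_{i+1}+C\omega_i(e_i+\varepsilon)$. Grönwall's lemma, (d) and $\nabla m(0)=0$ give $Y\le C(|\bar s|+\varepsilon)$.

Thus $-a|\bar s|^2\le-cY^2+C\varepsilon^2$. Insert this into (14), apply Young's inequality to $Y\varepsilon$, and take $h$ small. ∎

We now apply the lemma to the solution of (6). From here on, $v_i$ and $\delta_i$ are formed from that solution and its multipliers, and
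$$\vartheta=\begin{cases}1,&\nu=0,\\h,&\nu>0,\end{cases}\qquad\varepsilon^2=\frac{\rho^2\|\Delta u\|^2}\vartheta+\frac{\Theta^2}h+h^2S^2.$$

**Proposition 11.** For small $h$,
$$\ell(x,u_0)+\lambda_0\cdot\phi(x,u_0)\le-c(S^2+|u_0|^2)+C(\varepsilon^2+|u_0-v_0|^2).\tag{15}$$

*Proof.* Take $\bar s=s_N$, which lies in $X_f$ because $m(s_N)\le J(z)\le\bar V$. Put
$$\omega_i=h+\mu_i,\qquad e_i=\rho|\Delta u_i|+\Theta+hS.$$
Since $\omega_i\le Ch/\vartheta$ and $\sum_i\omega_i=T_f+\nu$, we have $\sum_i\omega_ie_i^2\le C\varepsilon^2$. We verify the hypotheses of Lemma 10 with constant multiples of $e_i$ and $\varepsilon$.

We have $|B_i-G(y_i)|\le C(h+\Theta)$. With (7b) and (11b), this gives
$$|b_i-G(y_i)^\top\lambda_{i+1}|\le C(\Theta+hS),\qquad|u_i-v_i|\le Ce_i.\tag{16}$$
By (11c), $|\phi_h-\phi|\le Ce_i$ at $(s_i,u_i)$. The dynamics in (6) therefore give $|\delta_i-\phi(y_i,v_i)|\le Ce_i$, and so $|\delta_i|\le C(Y+e_i)$. Also $|A_i-\bar A_i|\le C(h+e_i)$, whence $|(A_i-\bar A_i)^\top\lambda_{i+1}|\le Ce_i$. This proves (a). Conditions (b) and (d) follow from (10a) and (10d).

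For (c), apply (10c) to consecutive nodes:
$$\begin{aligned}hg_i\cdot\delta_i&\le q(y_{i+1})-q(y_i)+C(h^2|\delta_i|^2+\Theta^2),\\h\tilde g_i\cdot\delta_i&\le p(y_{i+1})-p(y_i)+C(h^2|\delta_i|^2+\Theta^2).\end{aligned}$$
If $\mu_i>0$, then $p(y_{i+1})-p(y_i)\le C\Theta^2$. For $i+1<N$, this holds because $i$ attains the maximum in (6). For $i+1=N$, it holds because $p$ vanishes within a fixed distance of $s_N$, so that $p(y_N)\le C|\Delta s_N|^2$. Consequently
$$\sum_i\gamma_i\cdot\delta_i\le q(y_N)-q(y_0)+C\sum_i\omega_i\big(h|\delta_i|^2+\Theta^2/h\big),$$
and the last term is at most $C(hY^2+\varepsilon^2)$. This proves (c).

Hence (13) holds. Since $S\le2Y+C\Theta$, we may replace $Y$ there by $S$. Let $\sigma=|u_0-v_0|$. We have $|x-y_0|\le\Theta$ and $|v_0|\le CS$. So replacing $(y_0,v_0)$ by $(x,u_0)$ changes the left side of (13) by at most $C(S+\Theta+\sigma)(\Theta+\sigma)$. Young's inequality and $|u_0|\le CS+\sigma$ give (15). ∎

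**Corollary 12 (Stationary points).** For small $h$, every point $z$ that is stationary for $x$ and has $J(z)\le\bar V$ satisfies, for any choice of its multipliers,
$$\lambda_0\cdot\phi(x,u_0)\le-\ell(x,u_0)-cJ(z).$$

*Proof.* Here $\Theta=0$, so $\varepsilon+|u_0-v_0|\le ChS$. Moreover, $J(z)\le CS^2$ by (4) and (11c). Apply (15). ∎

The plant receives only $u_0$, whereas the decrease in (12) is a mean over the horizon. Bounding $|u_0-v_0|^2$ by that mean costs a factor $1/h$. For $\nu=0$ we avoid this loss by tracking the oscillation of the input near the start of the horizon:
$$E(z)=\max_{i\in I}|u_i-u_0|,\qquad I=\{i:0\le i<N,\ ih\le\tau\}.$$

**Proposition 13.** There are constants $\tau\ge0$ and $\beta_2>0$ such that, for small $h$,
$$\begin{aligned}&\ell(x,u_0)+\lambda_0\cdot\phi(x,u_0)+\beta_2(1+\rho)\big(E(z_+)^2-E(z)^2\big)\\&\qquad\le-c\big(S^2+|u_0|^2+E(z)^2\big)+C\Big(\frac{\rho^2\|\Delta u\|^2}\vartheta+\frac{\Theta^2}h\Big).\end{aligned}\tag{17}$$

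*Proof.* If $\nu>0$, take $\tau=0$, so that $E=0$. By (16) and $h|\Delta u_0|^2\le\|\Delta u\|^2$, we have $|u_0-v_0|\le C\varepsilon$. The claim follows from (15) after absorbing $Ch^2S^2$.

Now let $\nu=0$ and $0<\tau\le\min(1,T_f)$. Until $\tau$ is fixed, the constants do not depend on it. For $i\in I$, we have $|y_i-y_0|\le C(\tau S+\varepsilon)$ and $|\lambda_{i+1}-\lambda_1|\le C\tau S$. With (16), this gives
$$|v_i-v_0|+|b_i-b_0|\le C(\tau S+\varepsilon).$$
The set $I$ has at least $\tau/h$ elements, so $e_i^2\le C\varepsilon^2/\tau$ for some $i\in I$. Passing from $u_0$ to $v_0$ through $u_i$ and $v_i$, we obtain
$$|u_0-v_0|^2\le C\big(E(z)^2+\tau^2S^2+\varepsilon^2/\tau\big).$$
The second formula in (7b) and convexity of the square give
$$(1+\rho)|u_i^+-u_0^+|^2\le\rho|u_i-u_0|^2+|b_i-b_0|^2.$$
Therefore
$$(1+\rho)\big(E(z_+)^2-E(z)^2\big)\le-E(z)^2+C(\tau^2S^2+\varepsilon^2).$$
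Add a sufficiently large multiple $\beta_2$ of this inequality to (15). The left side of (17) is then at most
$$-c(S^2+|u_0|^2)-E(z)^2+C(\tau^2S^2+\varepsilon^2/\tau).$$
Fix $\tau$ small enough to absorb $C\tau^2S^2$. Then take $h$ small enough to absorb $Ch^2S^2/\tau$. ∎

## 3 Asymptotic Stability of the System-Optimizer Dynamics

We now combine the two sources of decrease. Write $\|\xi\|_\infty=\max(|x|,\|s\|_\infty,\|u\|_\infty)$.

**Theorem 14.** Let Assumptions 2–4 hold. There are constants $\alpha,\beta_1,\beta_2,C_0,D_0>0$ with the following property. For every $\bar D\in(0,D_0]$, there are $\bar\rho\ge1$ and $\bar h>0$ such that, whenever
$$T\le h\le\bar h,\qquad\bar\rho\le\rho\le\vartheta\bar h/T,\tag{18}$$
the function and the set
$$V_{\rm so}(\xi)=J(z)+\beta_1D(\xi)+\beta_2T(1+\rho)E(z)^2,\qquad\Sigma=\{\xi:V_{\rm so}(\xi)\le\bar V,\ D(\xi)\le\bar D\}$$
satisfy the following statements.

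(i) For $\xi\in\Sigma$ and $\bar w\le1$, we have $|x|^2+\|s\|_\infty^2+\|u\|^2\le C_0V_{\rm so}(\xi)$ and
$$V_{\rm so}(\xi_+)\le(1-\alpha T)V_{\rm so}(\xi)-\int_0^T\ell(x(t),u_0)\,dt+C_0T\bar w^2.\tag{19}$$

(ii) If also $C_0\bar w^2\le\alpha\bar V$, then $\Sigma$ is forward invariant. Trajectories starting in $\Sigma$ satisfy
$$V_{\rm so}(\xi^k)\le e^{-\alpha kT}V_{\rm so}(\xi^0)+C_0\bar w^2/\alpha.$$

(iii) If $w=0$ and $\xi^0\in\Sigma$, then
$$\|\xi^k\|_\infty\le C_0e^{-\alpha kT/2}\|\xi^0\|_\infty,\qquad\int_0^\infty\ell(x(t),u(t))\,dt\le V_{\rm so}(\xi^0).$$

*Proof.* (i) Take $D_0\le1$. The lower bound follows from (11a). By (2), $|x_+-x|\le1$ for small $\bar h$, so Section 2.3 applies. Abbreviate $D=D(\xi)$ and $E=E(z)$, and put
$$Z=S^2+|u_0|^2+E^2+D+\rho^2\|\Delta u\|^2.$$
We take $\bar h\le1/2$, so that $T\rho\le1/2$. From $|x|\le S+D$, (2), (4) and (11c),
$$|x|^2+V_{\rm so}(\xi)\le CZ,\qquad\Theta^2\le C\big(\|\Delta u\|^2+D^2+T^2Z+T^2\bar w^2\big).$$
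Let $\beta_1$ exceed the coefficient of $D$ in (12) by $2$. Proposition 9 and (11d) give
$$\begin{aligned}V_{\rm so}(\xi_+)-V_{\rm so}(\xi)\le{}&\lambda_0\cdot(x_+-x)+\beta_2T(1+\rho)\big(E(z_+)^2-E^2\big)\\&-2D-\rho\|\Delta u\|^2+C\Theta^2.\end{aligned}$$
By (2), (10a) and (11b),
$$\begin{aligned}\lambda_0\cdot(x_+-x)+\int_0^T\ell\,dt\le{}&T\big(\lambda_0\cdot\phi(x,u_0)+\ell(x,u_0)\big)\\&+CT^2(Z+\bar w^2)+CTS\bar w.\end{aligned}$$
We insert (17), use $T\le h$, and apply Young's inequality to $S\bar w$. This yields
$$\begin{aligned}V_{\rm so}(\xi_+)-V_{\rm so}(\xi)+\int_0^T\ell\,dt\le{}&-cT(S^2+|u_0|^2+E^2)-(2-CD)D\\&-\big(\rho-C-CT\rho^2/\vartheta\big)\|\Delta u\|^2+CT^2Z+CT\bar w^2.\end{aligned}$$
With this $C$, choose $D_0\le1/C$, $\bar\rho\ge4C$ and $\bar h\le1/(4C)$. Then $2-CD\ge T$, and the bracket multiplying $\|\Delta u\|^2$ is at least $\rho/2\ge T\rho^2$. After decreasing $\bar h$ to absorb $CT^2Z$, the right side is at most $-cTZ+CT\bar w^2$. Since $V_{\rm so}(\xi)\le CZ$, this proves (19).

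(ii) Take $\alpha\bar h\le1/2$. Then (19) gives $V_{\rm so}(\xi_+)\le\bar V$. By (11c), $\|\Delta u\|\le C/\rho$, so
$$D(\xi_+)\le C(\bar D^2+\rho^{-2}+T^2).$$
Choose $D_0\le1/(3C)$. For given $\bar D$, increase $\bar\rho$ and decrease $\bar h$ until each of the other two terms is at most $\bar D/3$. Then $\Sigma$ is invariant, and iterating (19) gives the estimate.

(iii) The cost bound follows by summing (19). For the norm bound, put $M=\|\xi^0\|_\infty$ and consider the first step. The dynamics in (6) give $S\le C(M+\|\Delta u\|)$, while (11c) gives $\|\Delta u\|_\infty\le C(M+S)/\rho$. For large $\bar\rho$, it follows that $S+\|\Delta u\|_\infty\le CM$. Then (4) and (11d) give $V_{\rm so}(\xi^1)\le CM^2$.

With $\theta=e^{-\alpha T/2}$, parts (i) and (ii) now give $|x^k|+\|s^k\|_\infty\le C\theta^kM$ for all $k\ge0$. With $\kappa=\rho/(1+\rho)$, (7b) and (11b) give
$$\|u^{k+1}\|_\infty\le\kappa\|u^k\|_\infty+(1-\kappa)C\theta^kM.$$
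Since $\alpha T(1+\rho)\le1$, we have $\theta\ge(1+\kappa)/2$. Induction gives $\|u^k\|_\infty\le\max(1,2C)\theta^kM$. ∎

**Remark 15.** For $\nu=0$, condition (18) allows $T=h$ with one value of $\rho$ for all fine meshes. Every simulated trajectory with $J<\bar V$ lies in $\Sigma$ once $T\rho$ is small relative to $\bar V-J$, however far it is from a stationary point. If (5) holds globally and $p=0$, then $\bar V$ is arbitrary. In that case any bounded set of states can be stabilized, starting from the simulation of any input sequence.

The next result replaces (6) by an arbitrary descent solver, which may be discontinuous and may jump between local minima. Let $\nu=0$ and let $q$ have a locally Lipschitz gradient. Denote by $W(x,u)$ the cost of the trajectory simulated from $x$ with inputs $u$. Define the stationarity residual
$$r(x,u)=\|u-\Pi(u-\nabla_uW(x,u))\|,$$
where the gradient refers to the inner product of $\|\cdot\|$.

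**Theorem 16.** In this setting, let Assumptions 2–4 hold and $w=0$. Let $\chi$ be continuous and strictly increasing, with $\chi(0)=0$. Suppose that the solver returns $u^+\in U^N$ with
$$W(x_+,u^+)\le W(x_+,u)-\chi(r(x_+,u)).$$
There is $\alpha>0$ such that, for small $h$ and $W(x,u)\le\bar V$, the following hold.

(i) If $\chi(r)=\chi_0r^2$ and $T\le h\min(1,c\chi_0)$, then $W(x_+,u^+)\le(1-\alpha T)W(x,u)$.

(ii) For any $\chi$ and $\eta\in(0,\bar V]$, there is $\bar T=\bar T(h,\chi,\eta)>0$ such that $T\le\bar T$ implies
$$W(x_+,u^+)\le(1-\alpha T)W(x,u)+\alpha T\eta.$$

Thus $\{W\le\bar V\}$ is invariant. The origin is exponentially stable in case (i) and practically stable in case (ii).

*Proof.* Let $y$ be the simulated trajectory. Define $\lambda$ and $b$ as in (7a), linearizing along $(y,u)$ and taking $\gamma_i=h\nabla q(y_i)$ and $\lambda_N=\nabla m(y_N)$. Then $\nabla_xW=\lambda_0$ and $\nabla_uW=u+b$. With $r_i=u_i-\Pi(-b_i)$, we have $|u_i-v_i|\le|r_i|+ChY$.

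Lemma 10 applies with $\omega_i=h$, $\bar s=y_N$, $e_i=C(|r_i|+hY)$ and $\varepsilon=C(r+hY)$. Indeed, (a) follows from Assumption 2, (b) from $\nabla q(0)=0$, and (c) from Taylor's formula, while (d) is trivial. Since $|r_0|^2\le r^2/h$, replacing $v_0$ by $u_0$ gives
$$\ell(x,u_0)+\lambda_0\cdot\phi(x,u_0)\le-cY^2+Cr^2/h.$$

By Grönwall's lemma, $\lambda$ and $b$ are Lipschitz in $x$ on bounded sets, uniformly in $h$. Put $r_+=r(x_+,u)$. Using (2), we obtain
$$\begin{aligned}W(x_+,u)&\le W(x,u)+T\lambda_0\cdot\phi(x,u_0)+CT^2\big(Y^2+\ell(x,u_0)\big),\\r^2&\le2r_+^2+CT^2\ell(x,u_0).\end{aligned}$$
Also $W(x,u)\le C(Y^2+r^2)$. For $T\le h$ and small $h$, these estimates combine to
$$W(x_+,u^+)\le(1-\alpha T)W(x,u)+C\frac Thr_+^2-\chi(r_+).$$
This proves (i).

For (ii), the last two terms sum to at most $\alpha T\eta$ if $Cr_+^2\le\alpha\eta h$. Otherwise $\chi(r_+)$ is bounded away from zero while $r_+$ is bounded above, so their sum is negative for small $T$. The stability claims follow because $W$ is comparable to $|x|^2+\|u\|^2$ on the sublevel set. ∎

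It remains to determine which states the RTI can stabilize. Let $f,G$ be $C^2$ with $f(0)=0$, without growth conditions. Let $U$ be compact and convex with $0$ in its interior. Let $X=\{x:\pi_j(x)<0,\ j=1,\dots,n_\pi\}$ contain the origin, where the $\pi_j$ are $C^2$. Put $\ell_0(x,u)=x^\top Qx+\frac12|u|^2$ with $Q\succ0$.

Call a measurable $U$-valued input *admissible* for $x$ if its undisturbed trajectory stays in $X$ and tends to $0$. Let $\mathcal D$ be the set of states that have an admissible input, and let $V_\infty(x)$ be the infimum of $\int_0^\infty\ell_0\,dt$ over these inputs.

**Theorem 17.** Suppose that $(f'(0),G(0))$ is stabilizable, and let $\mathcal K\subset\mathcal D$ be compact. Then $V_\infty$ is bounded on $\mathcal K$. Let $\hat V$ be any continuous function with $\hat V>V_\infty$ on $\mathcal K$. There exist

- a problem (3) with $\nu=0$, a quadratic terminal cost and $\ell_1$ constraint penalties,
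- finitely many input signals on $[0,T_f]$, and
- constants $\bar\rho,\bar h>0$,

such that the following holds for $w=0$ and all $T,h,\rho$ satisfying (18). For $x\in\mathcal K$, initialize the RTI with the cheapest of the trajectories simulated from $x$ with these signals. Then the closed loop converges exponentially as in Theorem 14(iii), and
$$x(t)\in X\quad\text{for all }t\ge0,\qquad\int_0^\infty\ell_0(x(t),u(t))\,dt\le\hat V(x).$$

*Proof. Terminal cost.* Choose a stabilizing gain $K$ and $P\succ0$ with $A_K^\top P+PA_K=-\mathbb I$, where $A_K=f'(0)+G(0)K$. A small sublevel set $\Omega$ of $x^\top Px$ satisfies $\Omega\subset X$ and $K\Omega\subset U$, and on it $2x^\top P\phi(x,Kx)\le-|x|^2/2$. For large $\beta$, the function $m=\beta x^\top Px$ therefore satisfies
$$\ell_0(x,Kx)+\nabla m(x)\cdot\phi(x,Kx)\le-|x|^2\quad\text{on }\Omega.\tag{20}$$
In particular, $V_\infty\le m$ on $\Omega$. An admissible input steers its initial state, and all nearby states, into the interior of $\Omega$ in finite time and within $X$. So $V_\infty$ is locally bounded on $\mathcal D$. Set $\bar V=\max_{\mathcal K}\hat V$ and increase $\beta$ until $\{m\le\bar V\}\subset\Omega$.

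*Horizon and initial guesses.* Say that a $U$-valued input on $[0,t]$ *serves* $x\in\mathcal K$ if its trajectory stays in $X$ and
$$\int_0^t\ell_0\,dt'+m(x(t))<\hat V(x).$$
This property persists under small changes of $x$ and small $L^1$ changes of the input. Every $x\in\mathcal K$ is served by a long truncation of a nearly optimal input. A serving input ends in $\Omega$, so by (20) the feedback $K$ extends it to a serving input on any longer interval.

Compactness gives a common horizon $T_f$. By density of continuous inputs and compactness again, $\mathcal K$ is a finite union of compact sets, each served by one continuous input on $[0,T_f]$. The corresponding trajectories and $\Omega$ lie in a compact set $\Gamma\subset X$.

Add a constraint $\pi_0=|x|^2-R^2$ with $R$ large, and choose $\eta>0$ such that $\pi_j\le-2\eta$ on $\Gamma$ for all $j\ge0$. Multiply $f$ and $G$ by a smooth, compactly supported function equal to $1$ for $|x|\le R$. The modified field satisfies $|\phi|\le M$ for some $M>0$. We use it for prediction, with Euler's method, and provisionally also as the plant.

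*Stage cost.* Put $p=0$ and
$$q(x)=x^\top Qx+\nu'\sum_{j\ge0}\max(0,\pi_j(x)+\eta).$$
As models, we linearize the $\pi_j$ and keep the quadratic terms. Assumptions 2–4 hold for every $\nu'>0$.

The set $X'=\{\pi_j\le-\eta/2\text{ for all }j\ge0\}$ is compact. Choose $d>0$ such that all $\pi_j$ are negative on its closed $3d$-neighborhood. Put $t_1=\min(T_f,d/M)$ and fix $\nu'>2\bar V/(\eta t_1)$. Apply Theorem 14 with $\bar D\le d$, and require $M\bar h\le d$.

*Closed loop.* The Euler trajectories of the sampled serving inputs converge uniformly as $h\to0$, so for small $h$ they incur no penalty. Hence there is $\eta'>0$ such that the cheapest guess has $J\le\hat V(x)-\eta'$ for all $x\in\mathcal K$ and small $h$. It has $D=0$, and the last term of $V_{\rm so}$ is at most $2\beta_2\bar h(\operatorname{diam}U)^2$. After decreasing $\bar h$, we have $V_{\rm so}(\xi^0)\le\hat V(x)$ and $\xi^0\in\Sigma$. Theorem 14 gives exponential convergence and the cost bound.

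For every $\xi\in\Sigma$, some node $s_i$ with $ih\le t_1$ lies in $X'$, since otherwise $J\ge\nu'\eta t_1/2>\bar V$. During the next sampling interval,
$$|x(t)-s_i|\le MT+D(\xi)+Mt_1\le3d.$$
So $x(t)\in X$ and $|x(t)|<R$ at all times. In particular, the trajectory is one of the original plant. ∎

**Remark 18.** Both hypotheses are necessary. The inclusion $\mathcal K\subset\mathcal D$ is necessary by definition. For stabilizability, suppose that some controller achieves $|x(t)|+|u(t)|\le Ce^{-ct}|x(0)|$ for all small $x(0)$. Let $\zeta^*f'(0)=\mu\zeta^*$ and $\zeta^*G(0)=0$, with $\operatorname{Re}\mu\ge0$. Integrating the derivative of $e^{-\mu t}\zeta^*x(t)$ gives $\zeta^*x(0)=O(|x(0)|^2)$, so $\zeta=0$. By the Hautus test, the linearization is stabilizable.

## 4 Illustrative Examples

The first example lies outside the perturbative theory. The other two show that the structural hypotheses of Theorem 14 are needed. In all three, $\nu=0$ and $w=0$.

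**An obstacle.** Let $\dot x=u$ in $\mathbb R^2$, with $U=[-1,1]^2$ and $X=\{|x-(3,0)|>1\}$. Let $\mathcal K$ be the circle of radius $2$ about $(3,0)$. By Theorem 17, one quadratic program per sample steers every point of $\mathcal K$ to the origin without touching the obstacle.

No continuous state feedback makes the origin asymptotically stable and steers all of $\mathcal K$ to it within $X$. Its trajectories would contract $\mathcal K$ to a point in $X$, which is the classical topological obstruction [20]. So no choice of cost or horizon yields a Lipschitz ideal feedback, as required in [22], that performs this task. The RTI avoids the obstruction because its state $z$ remembers on which side to pass.

**Damping is needed.** Let $\dot x=u\in[-2,2]$, with $T_f=1$ and $\hat q(s;y)=q(y)=y^2$. Let $\varsigma$ be smooth, odd and nondecreasing, with $\varsigma=1$ on $[\frac12,\infty)$. Take $m(x)=12(x+\varsigma(x))^2$ with its Gauss–Newton model. The input $v=-x$ verifies (5) on $X_f=[-2,2]$, with $\bar V=108$.

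Run (6) with $\rho=0$. If $\pm s_N\in[\frac12,1]$, the terminal model is $12(y_N\pm1)^2$. If $|x_+|\le1$, a constant input reaches $\mp1$ at cost at most $3$, so the solution has $|y_N\pm1|\le\frac12$. Clipping a trajectory to $[-1,1]$ does not increase the objective, so the solution stays in this interval.

For $T\le h$, the next plant state lies between $y_0$ and $y_1$, and the argument repeats. Starting from $x=0$ and the trajectory of $u\equiv1$, the terminal node alternates between $[\frac12,1]$ and $[-1,-\frac12]$ forever. This happens for every $T\le h$, although $J\le51$ and $D=0$ throughout.

**Affinity is needed.** Let $\dot x=u-u^2/2$, with $U=[-1,2]$, $T_f=3$, $q=x^2$ and $m=34x^2$. The input $v=-x$ verifies (5) with $\bar V=34$. Take $x=3$, and minimize the cost among input sequences with $u_0=2$, an input that leaves the state unchanged. Following it by a constant input that reaches the origin shows that the minimum is at most $33$.

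A minimizing trajectory is nonnegative, since stopping at $0$ would otherwise be cheaper. Its velocity is at least $-3/2$, so
$$\lambda_1=2h\sum_{i=1}^{N-1}s_i+68s_N\ge2\int_0^2\big(3-\tfrac32t\big)\,dt=6.$$
The derivative of the cost with respect to $u_0$ is $h(2-\lambda_1)<0$, and $u_0$ is at its upper bound. The point is therefore stationary for (3). Since $\phi(3,2)=0$, it is a nonzero equilibrium of the system-optimizer dynamics for all $h\le1$, $T$ and $\rho$.

A shift would discard $u_0$ at once. The example thus also shows that Theorem 14 does not follow from the shifting argument of [19], which is indifferent to how the input enters.

## 5 Conclusions

For control-affine plants, the damped real-time iteration is stable without tracking any solution. Its own cost, corrected by the shooting defects and an input oscillation term, is a Lyapunov function on a sublevel set. Lipschitz continuity of the solution, Q-linear convergence and global optimality are all unnecessary. With a stabilizable linearization, the attainable regions of attraction exhaust the constrained null-controllable set.

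Three limitations remain. The constants come from Grönwall estimates and may deteriorate exponentially with the horizon. State constraints are handled through penalties. With a local terminal cost, the initial guess must have cost below $\bar V$, and finding such a guess is a planning problem that we do not address.

## A Proof of Lemma 7

Let $|s|+|y|<t\le|s|+|y|+1$. By (4), $|\hat F(s;\cdot)|\le Ct^2$ on the ball of radius $2t$ about the origin. If $g\ne0$, the subgradient inequality at $y+tg/|g|$ gives $t|g|\le Ct^2$. Letting $t$ decrease to $|s|+|y|$ proves the first part of (10a).

Convexity and $\hat F(s;s)=F(s)$ give $\hat F(s;y)-F(s)\le g\cdot(y-s)$. With (4), this proves (10b). The bound on $g$ and symmetry in $s$ and $y$ then give the second part of (10a). Inequality (10c) follows from $g\cdot(y'-y)\le\hat F(s;y')-\hat F(s;y)$ and (4).

Finally, the convex function $y'\mapsto\hat m(s;y')-m(s)-\nabla m(s)\cdot(y'-s)$ is $O(|y'-s|^2)$ and has the subgradient $g-\nabla m(s)$ at $y$. The first argument, with balls centered at $s$, proves (10d). ∎

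## B Proof of Lemma 8

By (8), $|s_{i+1}-s_i|\le Ch(|s_i|+|u_i|)+|d_{i+1}|$. For $Ch\le1/2$, apply Grönwall's lemma forwards and backwards from any node. This gives
$$\|s\|_\infty\le C\Big(\min_{i<N}|s_i|+\|u\|+D(\xi)\Big).$$
We also have $aT_f\min_{i<N}|s_i|^2+\frac12\|u\|^2\le J(z)$ and $|x|\le|s_0|+D(\xi)$. This proves (11a).

In particular, $A_i$ and $B_i$ are bounded, and (9) gives $\|\Delta s\|_\infty\le C\Theta$. Since $U$ is compact, $\Theta\le C$, and hence $S\le C$. By (10a),
$$|\lambda_N|+\sum_i|\gamma_i|\le CS.$$
Grönwall's lemma applied to (7a) completes (11b).

The second formula in (7b) reads $u_i^+=\Pi\big(u_i-(u_i+b_i)/(1+\rho)\big)$, so $(1+\rho)|\Delta u_i|\le|u_i+b_i|$. The first formula and $0\in U$ give $|u_i^+|\le|b_i|+\rho|\Delta u_i|$. These bounds prove (11c).

The new initial defect is zero. Every other new defect is $h$ times the linearization error of $\phi_h$, and is therefore at most $Ch(|\Delta s_i|^2+|\Delta u_i|^2)$. Summation proves (11d). ∎
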